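\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\ep}{\varepsilon}
\newcommand{\h}[1]{\widehat{#1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\subjclass[2020]{32E20, 32V40, 46J10, 46J15}
\title[Hulls of real-analytic manifolds]{Real-analyticity does not imply analytic structure in polynomial hulls}
\author{Claude}
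\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that there is a real-analytic torus in $\C^3$ whose polynomial hull is nontrivial and contains no analytic discs. The hull does not even carry a nontrivial Gleason part or a nonzero bounded point derivation. Thus Wermer's theorem on the hull of a real-analytic curve has no counterpart in higher dimensions. More generally, every compact manifold of dimension $m\geq 2$ has a totally real, real-analytic embedding in $\C^{\lfloor 3m/2\rfloor}$ with these properties and with equal polynomial and rational hulls. For closed manifolds, the ambient dimensions in which such an embedding exists are characterized.
\end{abstract}

\maketitle

\section{Introduction}

John Wermer \cite{Wermer58} proved that if a real-analytic simple closed curve $\gamma$ in $\C^N$ is not polynomially convex, then $\h\gamma\setminus\gamma$ is a one-dimensional analytic variety. Gabriel Stolzenberg extended this to finite unions of smooth curves \cite{Stol66}. He also found a compact set whose polynomial hull is \emph{nontrivial}, that is, larger than the set, and yet contains no analytic discs \cite{Stol63}. Brian Cole, Swarup Ghosh, and Alexander Izzo \cite{CGI} later constructed a compact set whose hull is nontrivial but lacks even the two classical substitutes for analytic discs, nontrivial Gleason parts and nonzero bounded point derivations.

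In dimensions greater than one, smoothness does not force discs into the hull. Richard Basener \cite{Basener} showed this for a $3$-sphere. Izzo, H\aa kan Samuelsson Kalm, and Erlend Forn\ae ss Wold \cite{ISW} showed it for the graph of a smooth function over the torus $\T^2$ and for all compact manifolds of dimension at least three. Izzo and Lee Stout \cite{IzzoS} obtained such embeddings in $\C^3$ for all compact surfaces, and Leandro Arosio and Wold \cite{AW} obtained them in $\C^{\lfloor 3m/2\rfloor}$ for all compact $m$-manifolds, $m\geq2$. Izzo \cite{Izzo} then proved that for the manifolds of \cite{IzzoS} and \cite{AW} the polynomial and rational hulls coincide.

These constructions leave open the case of real-analytic manifolds. Each starts from a wild compact set, usually the subset of $\T^2$ found by Herbert Alexander \cite{Alex98}, and removes the unwanted part of the hull by means of smooth functions or perturbations that vanish on that set. A real-analytic function on $\T^2$ that vanishes on Alexander's set vanishes identically. Moreover, in the closely related problem of polynomial approximation, real-analyticity is known to change the answer. Stout \cite{Stout06} proved that every continuous function on a compact, polynomially convex, real-analytic variety is a uniform limit of polynomials (see also \cite{IzzoRA}), whereas this fails for smooth manifolds \cite{Basener}. Purvi Gupta \cite{Gupta} gave a real-analytic torus in $\C^3$ with nontrivial hull and no \emph{attached} discs, but its hull contains an analytic annulus.

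In this paper we will show that real-analyticity forces none of these forms of analytic structure. Our main results are the following.

\begin{theorem}\label{main1}
There is a holomorphic function $F$ on $(\C\setminus\{0\})^2$ such that the real-analytic torus
$$\Sigma=\{(z,w,F(z,w)): |z|=|w|=1\}\subset\C^3$$
has a nontrivial polynomial hull that contains no analytic discs. Furthermore, $P(\Sigma)$ has no nontrivial Gleason parts and no nonzero bounded point derivations, $\h\Sigma$ has Hausdorff dimension two, and $\Sigma$ is rationally convex.
\end{theorem}

\begin{theorem}\label{main2}
Let $M_0$ be a smooth compact manifold of dimension $m\geq2$, with or without boundary, that has a totally real immersion in $\C^N$, where $N>m$. Then there is a totally real, real-analytic submanifold $\Sigma$ of $\C^N$, diffeomorphic to $M_0$, whose polynomial hull is nontrivial and contains no analytic discs. Furthermore, $P(\Sigma)$ has no nontrivial Gleason parts and no nonzero bounded point derivations, and the polynomial and rational hulls of $\Sigma$ coincide.
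\end{theorem}

The hypothesis of Theorem~\ref{main2} always holds with $N=\lfloor 3m/2\rfloor$, and in general with no smaller $N$ \cite{HJL}. Thus the embedding theorems of \cite{IzzoS} and \cite{AW} quoted above, and \cite[Theorem~1.3]{Izzo}, are true in the real-analytic category with no increase in the ambient dimension. The assertions about parts and derivations are, as far as we know, new even for smooth manifolds. For closed manifolds the hypotheses cannot be weakened.

\begin{corollary}\label{main3}
A closed $m$-manifold has a totally real, real-analytic embedding in $\C^N$ with a nontrivial polynomial hull containing no analytic discs if and only if $2\leq m<N$ and it has a totally real immersion in $\C^N$.
\end{corollary}

In the proof of Theorem~\ref{main1} we do not prescribe a wild subset of the torus. We control the hull through the singularities of $F$ on the coordinate axes, far from the torus. The function $F$ is a limit of Laurent polynomials, each of which stays bounded along an algebraic curve with boundary on $\T^2$. We show that adding a suitable term with a high-order pole, and with an arbitrarily small coefficient, confines the hull to a thin neighborhood of the torus and the graph over that curve. Enough room remains to replace the curve by a nearby one with many more sheets, on which a given function has an approximate root. We then alternate the two operations. Passing repeatedly to nearby branched curves is an idea of Wermer \cite{Wermer82}, adapted to the torus by Alexander \cite{Alex98}. Adjoining roots to destroy Gleason parts is an idea of Cole \cite{Cole}, carried out for polynomial hulls in \cite{CGI}.

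To deduce Theorem~\ref{main2}, we insert a piece of the torus into a smooth embedding, as Arosio and Wold do. We then make the embedding real-analytic, using a splitting lemma of Franc Forstneri\v c \cite{Forst} to carry the hull along. The equality of the two hulls comes from Stolzenberg's generalized argument principle \cite{StolActa}, used as in \cite{Izzo}.

The next section collects definitions and general facts about hulls. In Section~\ref{curves} we introduce the curves used in the construction. Theorem~\ref{main1} is proved in Section~\ref{proof1}, and Theorem~\ref{main2} and its corollary are proved in Section~\ref{proof2}. Section~\ref{questions} lists some questions that remain.

\section{Preliminaries}\label{prelim}

Let $X\subset\C^N$ be compact. Its \emph{polynomial hull} $\h X$ consists of the points $x$ such that $|Q(x)|\leq\|Q\|_X$ for every polynomial $Q$, where $\|\cdot\|_X$ is the supremum norm. Its \emph{rational hull} $h_r(X)$ consists of the points $x$ such that every polynomial vanishing at $x$ has a zero on $X$. The uniform closures on $X$ of the polynomials and of the rational functions with poles off $X$ are denoted by $P(X)$ and $R(X)$. Their maximal ideal spaces are $\h X$ and $h_r(X)$, and we identify $P(X)$ with $P(\h X)$. Each point of $\h X$ is represented on $P(X)$ by a probability measure on $X$.

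An \emph{analytic disc} is the image of a nonconstant holomorphic map of the open unit disc. Points $x,y\in\h X$ lie in different \emph{Gleason parts} if
$$\sup\{|g(y)|: g\in P(X),\ \|g\|_X\leq1,\ g(x)=0\}=1.$$
A part is \emph{nontrivial} if it has more than one point. By the Schwarz lemma, an analytic disc in $\h X$ lies in a nontrivial part. A \emph{bounded point derivation} at $x$ is a bounded linear functional $D$ on $P(X)$ with $D(fg)=f(x)Dg+g(x)Df$. A peak point is a one-point part and carries no nonzero point derivation. General references are \cite{Gamelin} and \cite{StoutBook}. A submanifold of $\C^N$ is \emph{totally real} if none of its tangent spaces contains a complex line. Smooth means $C^\infty$.

A polynomially convex set has a basis of compact, polynomially convex neighborhoods. Hence hulls are \emph{upper semicontinuous}: if $U$ is a neighborhood of $\h X$, then $\h Y\subset U$ for every compact set $Y$ in a small enough neighborhood of $X$. We will often use Rossi's local maximum principle.

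\begin{theorem}[\cite{Rossi}]\label{rossi}
If $O$ is a relatively open subset of $\h X$ that is disjoint from $X$, then $O$ lies in the polynomial hull of its boundary relative to $\h X$.
\end{theorem}

In particular,
\begin{equation}\label{attach}
\h X\setminus X\ \text{ lies in the polynomial hull of }\ X\cap\overline{\h X\setminus X}.
\end{equation}
Also, a smooth strictly plurisubharmonic function cannot have a local maximum on $\h X$ at a point $x\notin X$. Otherwise the exponential of its Levi polynomial would peak locally on $\h X$ at $x$, contrary to Theorem~\ref{rossi}.

The next lemma is a version of a result of Erik L\o w and Wold \cite[Proposition~4]{LW}.

\begin{lemma}\label{stable}
Let $f:M\to\C^N$ be a smooth totally real embedding of a closed manifold, let $L\subset\C^N$ be compact, and let $W$ be a neighborhood of $L$. Then there is a neighborhood $U$ of $f(M)\cup L$ such that for every $g$ sufficiently close to $f$ in $C^\infty$,
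$$\h{g(M)}\subset U\quad\text{implies}\quad \h{g(M)}\setminus g(M)\subset W.$$
\end{lemma}

\begin{proof}
Choose a smooth function $\chi:\C^N\to[0,1]$ with compact support in $W$ that equals $1$ on an open neighborhood $W_0$ of $L$. Let $d_g$ be the square of the distance to $g(M)$. By total reality there are a neighborhood $U_0$ of $f(M)$ and an $\eta>0$ such that $d_g-\eta\chi$ is smooth and strictly plurisubharmonic on $U_0$ for all $g$ near $f$. After shrinking $U_0$ and the neighborhood of $f$, we also have $d_g<\eta$ on $U_0$. Put $U=U_0\cup W_0$.

If $\h{g(M)}\subset U$, then $\h{g(M)}\setminus W_0$ is a compact subset of $U_0$. On this set $d_g-\eta\chi$ is nonpositive at the points of $g(M)$ and of $\partial W_0$, and has no local maximum elsewhere. So $d_g\leq\eta\chi$ on the whole set, and $d_g=0$ on $\h{g(M)}\setminus W$.
\end{proof}

We also need an approximation theorem of O'Farrell, Preskenis, and Walsh.

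\begin{theorem}[{\cite{OPW}, \cite[Theorem~6.3.2]{StoutBook}}]\label{opw}
Let $K$ be a compact polynomially convex set, and let $K_0$ be a closed subset such that $K\setminus K_0$ lies in a smooth totally real submanifold. Then $P(K)=\{g\in C(K): g|K_0\in P(K_0)\}$.
\end{theorem}

\begin{corollary}\label{transfer}
Let $K$ and $K_0$ be as in Theorem~\ref{opw}, with $K_0$ polynomially convex. Then every closed set between $K_0$ and $K$ is polynomially convex. If $P(K_0)$ has no nontrivial Gleason parts and no nonzero bounded point derivations, then the same is true of $P(K)$.
\end{corollary}

\begin{proof}
The algebra $P(K)$ contains all continuous functions that vanish on $K_0$. This gives the first assertion and shows that the points of $K\setminus K_0$ are peak points. Each member of $P(K_0)$ extends to a member of $P(K)$ of the same norm, so distinct points of $K_0$ lie in different parts for $P(K)$. A continuous function vanishing on $K_0$ is a product of two such functions. Hence a bounded point derivation on $P(K)$ at a point of $K_0$ descends to one on $P(K_0)$, and is zero.
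\end{proof}

\section{Curves with boundary on the torus}\label{curves}

We write $\T$ for the unit circle, $\C^*$ for $\C\setminus\{0\}$, and $(z,w,v)$ for the coordinates on $\C^3$. Let $\cO$ be the Fr\'echet space of holomorphic functions on $(\C^*)^2$. For $F\in\cO$ put
$$\Phi_F=(z,w,F),\qquad \Sigma_F=\Phi_F(\T^2),\qquad \|F\|=\|F\|_{\T^2}.$$
Let $\cL=\C[z,z^{-1},w,w^{-1}]$. For $g\in\cL$, let $g^*$ be the member of $\cL$ that equals $\bar g$ on $\T^2$. Finally let
$$\Omega=\{(z,w): 0<|z|\leq1,\ w\neq0\}.$$
In estimates, $C$ denotes a constant that may change from one occurrence to the next.

\begin{definition}
Let $p\in\cL$. A function $g\in\cL$ is \emph{$p$-tame} if there is an integer $I\geq1$ such that
\begin{equation}\label{tame}
|g|\leq C(1+|z|\,|p|^I)\quad\text{on }\Omega.
\end{equation}
\end{definition}

If \eqref{tame} holds for one $I$, it holds for all larger $I$. The $p$-tame functions form an algebra that contains the constants and the functions $zp^K$, $K\geq0$.

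\begin{definition}
A function $p\in\cL$ is \emph{admissible} if it is real on $\T^2$ and satisfies the following conditions.
\begin{itemize}
\item[(A1)] The functions $w$ and $z^2/w$ are $p$-tame.
\item[(A2)] For each $z\in\T$, the zeros of $p(z,\cdot)$ in $\C^*$ are simple and lie on $\T$.
\item[(A3)] The critical values of $p(z,\cdot):\C^*\to\C$ all tend to $\infty$ as $z\to0$.
\end{itemize}
We call $(p,F)$ an \emph{admissible pair} if $p$ is admissible and $F$ is $p$-tame.
\end{definition}

For example,
\begin{equation}\label{pzero}
p_0=\frac wz+\frac zw-\frac12\Bigl(z+\frac1z\Bigr)
\end{equation}
is admissible. Indeed, $|w/z|$ and $|z/w|$ are at most $1+|p_0|+1/|z|$ on $\Omega$. For $z\in\T$ the equation $\xi+1/\xi=\operatorname{Re}z$ has two distinct unimodular roots. The critical values are $\pm2-\frac12(z+1/z)$.

We record four properties of an admissible function $p$.

\smallskip
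(a) By (A1), the map $(z,p):\Omega\to\{0<|z|\leq1\}\times\C$ is proper. In particular, for $0<|z|\leq1$ the rational function $p(z,\cdot)$ has poles at both $0$ and $\infty$.

\smallskip
(b) By (A1), for each $g\in\cL$ the function $z^eg$ is $p$-tame for all large $e$. Hence, for all large $e$,
\begin{equation}\label{growth}
|g|\leq C|z|^{-e}(1+|p|)^e\quad\text{on }\Omega.
\end{equation}
It follows that \emph{$g$ is $p$-tame if and only if, for some $a>0$, it is bounded on the part of $\Omega$ where $|p|\leq|z|^{-a}$.} Necessity is clear. For sufficiency, note that on the rest of $\Omega$ we have $|p|>1$ and $|z|^{-1}<|p|^{1/a}$, so there \eqref{growth} gives $|g|\leq C|z|\,|p|^{e+(e+1)/a}$.

\smallskip
(c) By (a) and (A2), there is an $\ep_p>0$ such that for $z\in\T$ the function $p(z,\cdot)$ has no critical value of modulus less than $\ep_p$. So if $0<\ep<\ep_p$, its zeros lie in disjoint arcs of $\T$, each mapped homeomorphically onto $[-\ep,\ep]$. For real $c$ with $|c|<\ep_p$, the function $p-c$ is therefore admissible. It has the same tame functions as $p$.

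\smallskip
(d) For small $z$, the critical values in (A3) are given by finitely many Puiseux series in $z$. So there are $a,r>0$ such that they all have modulus at least $|z|^{-a}$ when $0<|z|<r$. For such $z$, the function $p(z,\cdot)$ maps each component of $\{w:|p(z,w)|<|z|^{-a}\}$ conformally onto the disc of radius $|z|^{-a}$ about $0$. We call these components \emph{sheets}. The number $a$ may be decreased at will.

\smallskip
Put $V_p=\{p=0\}\cap\Omega$. By (a) and (d), the part of $V_p$ with $|z|<r$ is a finite union of punctured discs, each with a coordinate $\lambda$ of which $z$ is a power. We call their centers the \emph{punctures} of $V_p$. A member of $\cL$ that is bounded on $V_p$, and in particular a $p$-tame function, extends holomorphically across the punctures.

For an admissible pair $(p,F)$, let $\Gamma(p,F)$ be the closure of $\Phi_F(V_p)$. This compact set is the part with $|z|\leq1$ of an algebraic curve in $\C^3$, namely of the closure of the graph of $F$ over the zero set of $p$ in $(\C^*)^2$. Hence it is polynomially convex and has finite area. It contains points with $z=0$, and its points with $|z|<1$ are dense in it. Its points with $|z|=1$ lie in $\Sigma_F$ by (A2), so the maximum principle gives $\Gamma(p,F)\subset\h\Sigma_F$.

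New admissible functions are obtained from the Chebyshev polynomials $T_k$, defined by $T_k(\cos\theta)=\cos k\theta$.

\begin{lemma}\label{cover}
Let $p$ be admissible, let $0<\ep<\ep_p$, and let $h\in\cL$ be real on $\T^2$ with $\|h\|<1$. Suppose that for some $l\geq1$ the function $z^lh$ is $p$-tame and vanishes at no puncture of $V_p$. Let finitely many $p$-tame functions be given. Then for all large $k$, the function
$$q=T_k(p/\ep)-h$$
is admissible, and the given functions are $q$-tame.
\end{lemma}

\begin{proof}
Take $a$ as in (d), and so small that $z^lh$ is bounded where $|p|\leq|z|^{-a}$. Take $I>1/a$ such that \eqref{tame} holds for $w$, for $z^2/w$, and for the given functions. Take $e\geq1$ such that \eqref{growth} holds for $h$. Fix $k\geq e(I+1)$. On $\Omega$,
$$(1+|p|)^k\leq C\bigl(1+|T_k(p/\ep)|\bigr)\leq C\bigl(|q|+|z|^{-e}(1+|p|)^e\bigr).$$
Dividing by $(1+|p|)^e$ and taking $e$th roots gives $(1+|p|)^I\leq C(|q|+|z|^{-1})$. Thus
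\begin{equation}\label{compare}
|z|\,|p|^I\leq C(1+|z|\,|q|)\quad\text{on }\Omega.
\end{equation}
So the given functions are $q$-tame, and $q$ satisfies (A1). Clearly $q$ is real on $\T^2$.

Fix $z\in\T$, and let $d$ be the degree of the rational function $p(z,\cdot)$. Since $k>e$, the degree of $q(z,\cdot)$ is $kd$. On each of the $d$ arcs in (c), the function $T_k(p/\ep)$ takes the values $\pm1$ alternately at $k+1$ points. As $|h|<1$, the function $q(z,\cdot)$ has at least $k$ distinct zeros on each arc. This accounts for all its zeros and proves (A2).

Suppose that (A3) fails. Then there is a sequence of points along which $z\to0$, $q$ is bounded, and $\partial q/\partial w=0$. By \eqref{compare}, $|p|\,|z|^a\to0$ along the sequence. So the points eventually lie in sheets for $p$, on which we use $p$ as the coordinate. In this coordinate $z^lh$ is a holomorphic function on the disc of radius $|z|^{-a}$. It is uniformly bounded, and its value at the center is bounded away from zero. By the Cauchy estimates, along our sequence $z^lh$ stays away from zero and $p\,\partial_p(z^lh)\to0$. Therefore
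$$h\to\infty\quad\text{and}\quad \frac{p\,\partial_ph}{h}\to0.$$
Since $q$ is bounded, $T_k(p/\ep)/h\to1$. Hence $p\to\infty$, and $p\,\partial_p[T_k(p/\ep)]/h\to k$. Thus $p\,\partial_pq/h\to k$, which contradicts $\partial_pq=0$.
\end{proof}

The curve $\Gamma(p,F)$ may be very singular where $z=0$. Condition (A3) lets us remove these singularities by a tame perturbation of $F$.

\begin{lemma}\label{embed}
Let $(p,F)$ be an admissible pair, and suppose that $0$ is a regular value of $p:(\C^*)^2\to\C$. Then arbitrarily near $F$ in $\cO$ there is a $p$-tame function $F'$ such that every member of $\cL$ that is bounded on $V_p$ is a uniform limit on $V_p$ of polynomials in $z$, $w$, $F'$.
\end{lemma}

\begin{proof}
Take $a$ and $r$ as in (d). Define $\gamma$ on $V_p\cap\{|z|<r\}$ by $\gamma=j+\lambda$ on the $j$th punctured disc. For $0<|z|<r$, let $w_1,\dots,w_d$ be the zeros of $p(z,\cdot)$, and put
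$$G_0(z,w)=\sum_{i=1}^d\gamma(z,w_i)\,\frac{p(z,w)}{(w-w_i)\,p_w(z,w_i)},$$
where $p_w=\partial p/\partial w$. Then $G_0=\gamma$ on $V_p\cap\{|z|<r\}$. The function $G_0$ is a Laurent polynomial in $w$. Its coefficients are holomorphic for $0<|z|<r$ and grow at most like a power of $1/|z|$ as $z\to0$, so they are meromorphic at $0$.

Suppose that $0<|p(z,w)|<|z|^{-a}$. The branch of the inverse of $p(z,\cdot)$ that sends $0$ to $w_i$ is univalent on the open disc of radius $|p(z,w)|$ and omits the value $w$ there. By Koebe's one-quarter theorem,
$$|w-w_i|\geq\frac{|p(z,w)|}{4\,|p_w(z,w_i)|}.$$
So $G_0$ is bounded on the set $E=\{0<|z|<r/2,\ |p|<|z|^{-a}\}$.

By (A1), $|w|^{\pm1}$ grows on $E$ at most like a power of $1/|z|$. Truncating the Laurent series of the coefficients of $G_0$ at a high order therefore yields a $G\in\cL$ with $G-G_0=O(|z|^2)$ on $E$. By (a) and (b), $G$ is $p$-tame. At the $j$th puncture, $G=j+\lambda+O(\lambda^2)$.

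For all but finitely many $\delta$, the function $F'=F+\delta G$ takes distinct values at the punctures and has nonzero derivative at each. Then $\Phi_{F'}$ embeds the curve $V_p$ with its punctures filled in, so the algebraic curve containing $\Gamma(p,F')$ is nonsingular along $\Gamma(p,F')$. A member of $\cL$ that is bounded on $V_p$ defines a holomorphic function on a neighborhood of $\Gamma(p,F')$ in that curve. Since $\Gamma(p,F')$ is polynomially convex, Cartan's extension theorem and the Oka--Weil theorem complete the proof.
\end{proof}

\section{Proof of Theorem~\ref{main1}}\label{proof1}

The following proposition is the main step. It takes the place of the smooth cutoff functions of the earlier constructions.

\begin{prop}\label{confine}
Let $(p,F)$ be an admissible pair, and let $W$ be a neighborhood of $\Gamma(p,F)$. Then there are admissible pairs $(q,F')$, with $F'$ arbitrarily near $F$ in $\cO$, such that $\h\Sigma_G\setminus\Sigma_G\subset W$ for every $G$ in some neighborhood of $F'$ in $\cO$.
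\end{prop}

\begin{proof}
Let $U$ be an open set containing $\Sigma_F\cup\Gamma(p,F)$. By Lemma~\ref{stable} and upper semicontinuity, it suffices to find admissible pairs $(q,F')$, with $F'$ arbitrarily near $F$, such that $\h\Sigma_{F'}\subset U$.

Let $L\subset U$ be a compact, polynomially convex neighborhood of $\Gamma(p,F)$. By (a), we can choose $\ep\in(0,\ep_p)$ so that
\begin{equation}\label{eps}
\Phi_F\bigl(\{1/2\leq|z|\leq1,\ |zp|\leq3\ep\}\bigr)\subset\Int L.
\end{equation}
Put $h=(z+1/z)/4$. By Lemma~\ref{cover}, there is an odd $k\geq3$ such that $q=T_k(p/\ep)-h$ is admissible and $F$ and $zp$ are $q$-tame. For $K\geq1$ let
$$\cA_K=\C[z,\,w,\,z^2/w,\,zp,\,zq,\,zq^2,\dots,zq^K],$$
and let $Z_K$ be the set of $x\in\Omega$ such that $|z(x)|\geq1/2$ and $|g(x)|\leq\|g\|$ for all $g\in\cA_K$. On $Z_K$ we have $|z|^2\leq|w|\leq1$. So the $Z_K$ form a decreasing sequence of compact sets.

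\smallskip
\emph{Step 1. If $x\in\bigcap_KZ_K$ and $x\notin\T^2$, then $|(zp)(x)|\leq3\ep$.}

Note that $|z(x)|<1$. If $g\in\C[z,zp,q]$, then $zg^n\in\bigcup_K\cA_K$ for every $n$, so $|z(x)|\,|g(x)|^n\leq\|g\|^n$. Hence $|g(x)|\leq\|g\|$. So evaluation at $x$ on $\C[z,zp,q]$ is represented by a probability measure $\mu$ on $\T^2$. Since $q$ is real on $\T^2$, the number $c=q(x)$ is real, and $\int(q-c)^2\,d\mu=0$. Thus the real function $t=p/\ep$ satisfies
\begin{equation}\label{level}
T_k(t)=c+h(z)
\end{equation}
on the support of $\mu$.

Suppose that $|c|>2$. Then $|c+h|>1$ on $\T$. As $k$ is odd, for each $z\in\T$ equation \eqref{level} has exactly one real solution $t=\tau(z)$, and $\tau$ is continuous. On the closed subalgebra of $C(\T)$ generated by $1$, $z$, and $z\tau$, integration against $\mu$ is a multiplicative functional that sends $z$ to a number of modulus less than one. So this subalgebra is not $C(\T)$. By Wermer's maximality theorem \cite{Wermer53}, it is the disc algebra. Hence $\tau$ extends meromorphically to the unit disc, and $T_k(\tau)=c+h$ there. This is impossible, because $h$ has a simple pole at $0$, while the order of any pole of $T_k(\tau)$ is a multiple of $k$.

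Therefore $|c|\leq2$. Since $|T_k(t)|\geq|t|$ for real $t$ with $|t|\geq1$, equation \eqref{level} gives $|t|\leq3$ on the support of $\mu$. So $|(zp)(x)|=|\int zp\,d\mu|\leq3\ep$.

\smallskip
Take $I$ such that the $q$-tame functions $F$, $w$, $z^2/w$, and $zp$ are bounded in modulus by $C(1+|z|\,|q|^I)$ on $\Omega$. By Step~1, \eqref{eps}, and compactness, we can fix $K>I$ such that
\begin{equation}\label{ZK}
\Phi_F(Z_K)\subset U\quad\text{and}\quad\Phi_F\bigl(Z_K\cap\{|z|=1/2\}\bigr)\subset\Int L.
\end{equation}
For $\delta>0$ put
$$F'=F+\delta zq^K.$$
Then $(q,F')$ is an admissible pair. Let $Y=\h\Sigma_{F'}\cap\{zw\neq0\}$. We regard members of $\cL$ as functions on $Y$.

\smallskip
\emph{Step 2. For every $\delta>0$ and every $g\in\cA_K$, we have $|g|\leq\|g\|$ on $Y$.}

For large $n$, the function $(zw)^n(v-F')$ is a polynomial that vanishes on $\Sigma_{F'}$. Hence $v=F'$ on $Y$, and in particular $F'$ is bounded on $Y$. Therefore
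$$\delta|z|\,|q|^K\leq|F'|+|F|\leq C(1+|z|\,|q|^I)\quad\text{on }Y.$$
At each point of $Y$, then, either $|q|^{K-I}\leq2C/\delta$ or $|z|\,|q|^K\leq2C/\delta$. So $zq^K$ is bounded on $Y$, and consequently so is every $g\in\cA_K$.

We may assume that $g$ does not vanish identically on $Y$. For $\eta>0$ consider
$$\log|g|+\eta\log|zw|+\eta(|z|^2+|w|^2+|v|^2).$$
On $Y$ this function tends to $-\infty$ as $zwg\to0$. So it attains its maximum over $Y$, at a point near which it is smooth and strictly plurisubharmonic. As $Y$ is open in $\h\Sigma_{F'}$, that point lies in $\Sigma_{F'}$. Letting $\eta\to0$ proves the claim.

\smallskip
\emph{Step 3. For small $\delta$, we have $\h\Sigma_{F'}\subset U$.}

By Step~2, $|z|^2\leq|w|$ on $Y$. Hence $\h\Sigma_{F'}\cap\{w=0,\ z\neq0\}$ is open in $\h\Sigma_{F'}$. Its relative boundary lies in $\{z=0\}$, so it is empty by Theorem~\ref{rossi}. Thus a point $(z,w,v)$ of $\h\Sigma_{F'}$ with $|z|\geq1/2$ lies in $Y$. By Step~2 it satisfies
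$$(z,w)\in Z_K\quad\text{and}\quad|v-F(z,w)|\leq\delta\|q\|^K.$$
By \eqref{ZK}, for small $\delta$ all these points lie in $U$, and those with $|z|=1/2$ lie in $L$. By Theorem~\ref{rossi}, the points of $\h\Sigma_{F'}$ with $|z|<1/2$ then lie in $\h L=L\subset U$.
\end{proof}

We turn to the approximate roots.

\begin{definition}
Let $Q$ be a polynomial on $\C^3$, and let $n\geq2$ and $j\geq1$ be integers. A compact set $E\subset\C^3$ has \emph{property $(Q,n,j)$} if there are an integer $l\geq j$ and polynomials $S$ and $H$ such that
$$\dist\bigl(\bar z^lS,[-1,1]\bigr)<1/j\quad\text{and}\quad|(2S)^n-Q-z^lH|<1/j$$
at every point of $E$ with $|z|=1$.
\end{definition}

If $E$ has this property, then so do all its sufficiently small compact neighborhoods.

\begin{prop}\label{roots}
Let $(p,F)$ be an admissible pair, let $Q$ be a polynomial with $\|Q\|_{\Sigma_F}<1$, and let $n\geq2$ and $j\geq1$. Then there are admissible pairs $(q,F')$, with $F'$ arbitrarily near $F$ in $\cO$, such that $\Gamma(q,F')$ has property $(Q,n,j)$.
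\end{prop}

\begin{proof}
Adding a small constant to $Q\circ\Phi_F$, we get a $p$-tame function $f$ that vanishes at no puncture of $V_p$ and satisfies $\|f\|<1$ and $\|f-Q\circ\Phi_F\|<1/j$. Choose $l\geq j$ such that $z^lf^*$ is $p$-tame, and put
$$h=\tfrac12\bigl(z^{-ln}f+z^{ln}f^*\bigr).$$
Then $h$ is real on $\T^2$ and $\|h\|<1$. The function $2z^{ln}h=f+z^{2ln}f^*$ is $p$-tame and agrees with $f$ at the punctures. Fix $\ep\in(0,\ep_p)$ and put $t=T_k(p/\ep)$, so that $T_n(t)=T_{nk}(p/\ep)$. By Lemma~\ref{cover} and (c), if $k$ is large and then $c$ is real and small, the function
$$q=T_n(t)-h-c$$
is admissible, and $F$, $f$, and $z^lf^*$ are $q$-tame. A Laurent polynomial has only finitely many critical values on $(\C^*)^2$. So we can choose $c$ such that $0$ is a regular value of $q$ and $\|h\|+|c|<1$.

On $V_q$ we have $T_n(t)=h+c$. In particular, $t\in[-1,1]$ at the points of $V_q$ with $|z|=1$. Put $s=z^lt$, and write $2T_n(t)=(2t)^n+\sum_{i<n}a_it^i$. Multiplying the equation of $V_q$ by $2z^{ln}$ gives
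$$(2s)^n+\sum_{i<n}a_iz^{l(n-i)}s^i=f+z^{2ln}f^*+2cz^{ln}\quad\text{on }V_q.$$
Since $f$ and $z^lf^*$ are bounded on $V_q$, so is $s$. The same equation then shows that $(2s)^n=f+z^l\rho$ on $V_q$ for a function $\rho\in\cL$ that is bounded on $V_q$.

Apply Lemma~\ref{embed} to $(q,F)$, taking $F'$ so near $F$ that $\|f-Q\circ\Phi_{F'}\|<1/j$. It remains only to choose polynomials $S$ and $H$ such that $S\circ\Phi_{F'}$ and $H\circ\Phi_{F'}$ are close enough to $s$ and $\rho$ on $V_q$.
\end{proof}

We can now construct the torus. The statement below includes what will be needed in the next section.

\begin{theorem}\label{torus}
There is an $F\in\cO$ such that the sets $\Sigma=\Sigma_F$, $\Gamma=\overline{\h\Sigma\setminus\Sigma}$, and $X=\Gamma\cap\Sigma$ have the following properties.
\begin{itemize}
\item[(i)] $\Gamma=\h X$ and $X=\Gamma\cap\{|z|=1\}$. The set $\Gamma$ contains a point with $z=0$, and $w\neq z$ on $X$.
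\item[(ii)] $\Gamma$ has Hausdorff dimension at most two.
\item[(iii)] A function that is holomorphic near $\Gamma$ and has a continuous logarithm on $X$ has no zeros on $\Gamma$.
\item[(iv)] $P(\Gamma)$ has no nontrivial Gleason parts and no nonzero bounded point derivations.
\end{itemize}
\end{theorem}

\begin{proof}
Fix a complete metric on $\cO$. Let $(Q_j,n_j)_{j\geq1}$ be a sequence in which every pair consisting of a polynomial with Gaussian rational coefficients and an integer $n\geq2$ occurs infinitely often. For $j\geq0$ we choose an admissible pair $(p_j,F_j)$, a compact neighborhood $W_j$ of $\Gamma_j=\Gamma(p_j,F_j)$, and an open set $\cU_j\subset\cO$, such that $\cU_j$ contains the second member of some admissible pair and
$$\h\Sigma_G\setminus\Sigma_G\subset W_j\quad\text{for all }G\in\cU_j.$$
We start with $p_0$ as in \eqref{pzero}, with $F_0=0$, and with $W_0$ disjoint from $\{w=z,\ |z|=1\}$. Proposition~\ref{confine} supplies $\cU_0$. For $j\geq1$ we require in addition that
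\begin{itemize}
\item[(1)] $F_j\in\cU_{j-1}$, $\overline{\cU_j}\subset\cU_{j-1}$, and $\cU_j$ has diameter less than $1/j$;
\item[(2)] either $\|Q_j\|_{\Sigma_{F_j}}\geq1$ or $W_j$ has property $(Q_j,n_j,j)$;
\item[(3)] $W_j$ lies within distance $1/j$ of $\Gamma_j$, and is covered by finitely many balls whose radii $r_i$ satisfy $\sum r_i^{2+1/j}<1/j$.
\end{itemize}
To carry out step $j$, take an admissible pair whose second member $G$ lies in $\cU_{j-1}$. If $\|Q_j\|_{\Sigma_G}\geq1$, let $(p_j,F_j)$ be this pair. Otherwise obtain $(p_j,F_j)$ from Proposition~\ref{roots}. Since $\Gamma_j$ has finite area, any small enough $W_j$ satisfies (2) and (3). Proposition~\ref{confine} then supplies $\cU_j$.

Let $F$ be the common point of the sets $\cU_j$. Then $F_j\to F$, and $\Gamma\subset W_j$ for every $j$. This gives (ii) and shows that $w\neq z$ on $X$. By upper semicontinuity and Lemma~\ref{stable}, every neighborhood of $\Gamma$ contains $\h\Sigma_{F_j}\setminus\Sigma_{F_j}$ for all large $j$. The closure of that set contains $\Gamma_j$. Together with (3), this shows that $\Gamma_j\to\Gamma$ in the Hausdorff metric. In particular, $\Gamma$ contains a point with $z=0$.

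By \eqref{attach}, $\Gamma\subset\h X\subset\Sigma\cup\Gamma$. Each point of $\Sigma$ is a peak point for $P(\Sigma)$, because $\Sigma$ is a graph over $\T^2$. Hence $\h X\cap\Sigma=X$, and so $\h X=\Gamma$. Let $x\in\Gamma$ have $|z(x)|=1$. A representing measure for $x$ on $X$ is supported where $z=z(x)$. There $w$ takes its values in a proper closed subset of $\T$, which is polynomially convex. So $|w(x)|=1$, the measure is a point mass, and $x\in X$. This proves (i).

For (iii) we use Stolzenberg's limit argument \cite{StolActa}. Let $\phi$ be holomorphic near $\Gamma$ with a continuous logarithm on $X$. On some neighborhood of $X$, the function $\phi$ has a continuous logarithm and satisfies $|\phi|\geq c>0$. For large $j$, this neighborhood contains $\Gamma_j\cap\{|z|=1\}$, and $\phi$ is holomorphic near $\Gamma_j$. By the argument principle $\phi$ has no zeros on $\Gamma_j$. So $|\phi|\geq c$ on $\Gamma_j$, and hence on $\Gamma$.

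For (iv), since the points of $X$ are peak points, we need only consider points of $\Gamma\setminus X$. At these points $|z|<1$. Let $Q$ be any polynomial with $\|Q\|_\Sigma<1$, and let $n\geq2$. By (2) and approximation of the coefficients of $Q$, there are integers $l_i\to\infty$ and polynomials $S_i$ and $H_i$ such that
\begin{equation}\label{limit}
\dist\bigl(\bar z^{l_i}S_i,[-1,1]\bigr)\to0\quad\text{and}\quad(2S_i)^n-z^{l_i}H_i\to Q
\end{equation}
uniformly on $X$. Thus $\limsup\|S_i\|_X\leq1$, and the $H_i$ are uniformly bounded on $X$, hence on $\Gamma$. It follows that
\begin{equation}\label{pointwise}
(2S_i(x))^n\to Q(x)\quad\text{for every }x\in\Gamma\setminus X.
\end{equation}

Let $D$ be a bounded point derivation at $x\in\Gamma\setminus X$. Suppose that $Q(x)=0$, and take $n=2$. By \eqref{pointwise}, $S_i(x)\to0$, so $D(S_i^2)=2S_i(x)DS_i\to0$. Also
$$D(z^{l_i}H_i)=l_iz(x)^{l_i-1}H_i(x)\,Dz+z(x)^{l_i}DH_i\to0.$$
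So $DQ=0$ by \eqref{limit}. By scaling, $D$ annihilates every polynomial that vanishes at $x$. Hence $D=0$.

Finally, let $x$ and $y$ be distinct points of $\Gamma\setminus X$, and choose $Q$ as above with $Q(x)=0\neq Q(y)$. Fix $n\geq2$ and $0<r<1$. Choose $\omega_i\in\T$ with $\omega_iS_i(y)\geq0$. For large $i$ we have $\|rS_i\|_X<1$, so
$$g_i=\frac{r\omega_iS_i-\omega_i^2z^{2l_i}}{1-r\omega_iS_i}$$
belongs to $P(\Gamma)$. (This expression is modeled on the extremal functions of the symmetrized bidisc \cite{AY}.) On $X$, with $\xi=\omega_iz^{l_i}$ and $\tau=\bar z^{l_i}S_i$, we have
$$g_i=\xi\,\frac{r\tau-\xi}{1-r\tau\xi}.$$
The right side has modulus one when $\xi\in\T$ and $\tau\in[-1,1]$. So $\|g_i\|_X\to1$ by \eqref{limit}. By \eqref{pointwise},
$$g_i(x)\to0\quad\text{and}\quad g_i(y)\to\frac{r|Q(y)|^{1/n}}{2-r|Q(y)|^{1/n}}.$$
The last quantity tends to $1$ as $r\to1$ and $n\to\infty$. Thus $x$ and $y$ lie in different parts.
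\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Take $F$ from Theorem~\ref{torus}. The hull $\h\Sigma=\Sigma\cup\Gamma$ is nontrivial by (i) and has Hausdorff dimension two by (ii). By (iv) and Corollary~\ref{transfer}, $P(\Sigma)$ has no nontrivial Gleason parts and no nonzero bounded point derivations. Hence $\h\Sigma$ contains no analytic discs. The algebra $R(\Sigma)$ contains $z$, $w$, $\bar z=1/z$, and $\bar w=1/w$. So it equals $C(\Sigma)$, and $\Sigma$ is rationally convex.
\end{proof}

\section{Proofs of Theorem~\ref{main2} and Corollary~\ref{main3}}\label{proof2}

We first state the three results that we will use. The first is the relative form of Gromov's $h$-principle for totally real immersions.

\begin{theorem}[{\cite[Section~2.4.5]{Gromov}, \cite[Sections~18.4 and~19.3]{EM}}]\label{hprinciple}
Let $E$ be a compact subset of a closed manifold $M$, and let $f_0$ be a totally real immersion of a neighborhood of $E$ in $\C^N$. Suppose that there is a fiberwise injective, complex-linear bundle map $\C\otimes TM\to\C^N$ that agrees near $E$ with the complexified differential of $f_0$. Then there is a totally real immersion of $M$ in $\C^N$ that agrees with $f_0$ near $E$.
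\end{theorem}

\begin{theorem}[{\cite[Theorem~1.4]{AW}}]\label{aw}
Let $f:M\to\C^N$ be a smooth totally real embedding of a compact manifold of dimension less than $N$, and let $K\subset\C^N$ be compact and polynomially convex. Then arbitrarily $C^1$-close to $f$ there is a smooth totally real embedding $f'$ such that $f'=f$ on $f^{-1}(K)$ and $K\cup f'(M)$ is polynomially convex.
\end{theorem}

The third is Forstneri\v c's splitting lemma. Our maps $\alpha_k$ and $\beta_k$ are the inverses of his, restricted to slightly smaller neighborhoods.

\begin{theorem}[{\cite[Theorem~4.1]{Forst}}]\label{split}
Let $A,B\subset\C^N$ be compact sets such that $A\cup B$ and $A\cap B$ have bases of Stein neighborhoods and $\overline{A\setminus B}\cap\overline{B\setminus A}=\emptyset$. Let $\gamma_k$ be holomorphic maps that converge uniformly to the identity on a neighborhood of $A\cap B$. Then there are neighborhoods $A'$, $B'$, and $C'$ of $A$, $B$, and $A\cap B$, and, for large $k$, injective holomorphic maps $\alpha_k:A'\to\C^N$ and $\beta_k:B'\to\C^N$, converging uniformly to the identity, such that $\beta_k\circ\gamma_k=\alpha_k$ on $C'$.
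\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $M=M_0$ if $M_0$ is closed, and let $M$ be the double of $M_0$ otherwise. In the second case, $\C\otimes TM$ is isomorphic to the pullback of $\C\otimes TM_0$ by the folding map. Indeed, the gluing maps of these two bundles along $\partial M_0$ differ only by the factor $-1$ on the normal line, and $-1$ can be joined to $1$ in $\C^*$. So in both cases the hypothesis yields a fiberwise injective, complex-linear bundle map $\Lambda:\C\otimes TM\to\C^N$.

By Whitney's theorem we may take $M$ to be a real-analytic submanifold of some $\R^d$. Approximating a defining function by a polynomial, we may also assume that the boundary of $M_0$ in $M$ is real-analytic. Fix a real-analytic coordinate ball $\Delta$ in the interior of $M_0$.

Let $F$, $\Gamma$, and $X$ be as in Theorem~\ref{torus}. We regard $\Gamma$ and $X$ as subsets of $\C^3\times\{0\}\subset\C^N$.

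\smallskip
\emph{Step 1. A local model.}
Write the points of $\C^N=\C^3\times\C^{m-2}\times\C^{N-m-1}$ as $(z,w,v,u,u')$, and define
$$\iota:\T^2\times\R^{m-2}\to\C^N,\qquad\iota(z,w,s)=(z,w,F(z,w),s/z,0).$$
This map has the holomorphic left inverse $(z,w,zu)$, so it is a totally real, real-analytic embedding. Its image $Z$ meets $\Gamma$ exactly in $X$. We claim that
\begin{equation}\label{model}
\h Y=Y\cup\Gamma\quad\text{for every compact set $Y$ with }X\subset Y\subset Z.
\end{equation}
Certainly $\Gamma=\h X\subset\h Y$. Let $x\in\h Y$, and let $\mu$ be a representing measure for $x$ on $Y$. The components of $s=zu$ are real on $Y$, so $s$ has a constant value $s_0$ on the support of $\mu$. The projection of $x$ to $\C^3$ lies in $\h\Sigma_F$. If it lies in $\Sigma_F$, then $z$ and $w$ are also constant on the support of $\mu$, so $x\in Y$. Otherwise it lies in $\Gamma$ and $|z(x)|<1$. Then $|u(x)|\leq|s_0|=|z(x)|\,|u(x)|$, so $u(x)=0$ and $x\in\Gamma$. This proves \eqref{model}.

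\smallskip
\emph{Step 2. A smooth embedding.}
The set $\T^2\setminus\{w=z\}$ is real-analytically diffeomorphic to a plane annulus. So there is a real-analytic diffeomorphism $\psi$ of an open set $O\subset\Delta$ onto $(\T^2\setminus\{w=z\})\times(-1,1)^{m-2}$. Put $f_0=\iota\circ\psi$. Since $w\neq z$ on $X$, we have $X=f_0(X_0)$ for a compact set $X_0\subset O$. Choose compact neighborhoods $E_0\subset\Int E_1$ of $X_0$ in $O$.

Since $N>m$, the space of injective linear maps $\C^m\to\C^N$ is connected and simply connected. As $O$ has the homotopy type of a circle, $\Lambda$ is homotopic over $O$, through injective bundle maps, to the complexified differential of $f_0$. Using as the homotopy parameter a cutoff function that is supported in $O$ and equals $1$ near $E_1$, we see that Theorem~\ref{hprinciple} applies. We obtain a totally real immersion $f_1:M\to\C^N$ that equals $f_0$ near $E_1$.

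The set $f_1(M)$ can be covered by $O(r^{-m})$ balls of radius $r$, the set $\Gamma$ has three-dimensional Hausdorff measure zero, and $2N-m>3$. Hence the difference set $\Gamma-f_1(M)$ has Lebesgue measure zero. Let $\chi$ be a smooth function on $M$ that vanishes on $E_0$ and equals $1$ off $E_1$. For a small vector $b$ outside the difference set, $f_1+\chi b$ is a totally real immersion that is injective on $E_1$ and maps $M\setminus\Int E_0$ into $\C^N\setminus\Gamma$. Since $2N>2m$, a further small perturbation off $E_0$ makes it an embedding.

Now apply Theorem~\ref{aw} with $K=f_0(E_0)\cup\Gamma$, which is polynomially convex by \eqref{model}. We obtain a smooth totally real embedding $f:M\to\C^N$ such that
\begin{equation}\label{smooth}
f=f_0\text{ on }E_0,\qquad f(M)\cap\Gamma=X,\qquad\h{f(M)}=f(M)\cup\Gamma.
\end{equation}

\smallskip
\emph{Step 3. A real-analytic embedding.}
Compose $f$ with the nearest-point retraction onto $M$, which is real-analytic near $M$, and multiply by a cutoff function equal to $1$ near $M$. This extends $f$ to a smooth, compactly supported map on $\R^d$, still denoted by $f$, that is real-analytic near $X_0$. Choose $\eta>0$ such that $f$ extends holomorphically to the $4\eta$-neighborhood of $X_0$ in $\C^d$. The entire maps
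$$G_k(x)=(k/\pi)^{d/2}\int_{\R^d}f(y)\exp\Bigl(-k\sum_i(x_i-y_i)^2\Bigr)\,dy$$
converge to $f$ in $C^\infty(\R^d)$.

They also converge to $f$ uniformly on the set of $x=x'+ix''$ with $\dist(x',X_0)<\eta$ and $|x''|<\eta/2$. To see this, take a smooth $\theta:\R^d\to[0,1]$ that equals $1$ within distance $2\eta$ of $X_0$ and vanishes beyond distance $3\eta$. Move the contour of integration to $y+i\theta(y)x''$. The part with $|y-x'|\geq\eta$ contributes $O(k^{d/2}e^{-3k\eta^2/4})$. The rest is the integral of $f(y+ix'')$ against the real Gaussian kernel centered at $x'$, which tends uniformly to $f(x)$.

Let $\rho$ be the composition of $(z,w,zu)$ with the holomorphic extension of $\psi^{-1}$. Then $\rho$ is a holomorphic map into $\C^d$, defined near $X$, and $\rho\circ f$ is the identity near $X_0$ in $M$. On a small enough neighborhood $U$ of $X$, the maps
$$\gamma_k=\id+(G_k-f)\circ\rho$$
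are therefore holomorphic, converge uniformly to the identity, and satisfy $\gamma_k\circ f=G_k$ on $M\cap f^{-1}(U)$.

Choose $r\in(0,1)$ with $\Gamma\cap\{|z|\geq r\}\subset U$, and put
$$A=\Gamma,\qquad B=f(M)\cup(\Gamma\cap\{|z|\geq r\}).$$
By \eqref{smooth}, $A\cup B$ is polynomially convex, $A\cap B=\Gamma\cap\{|z|\geq r\}$ is rationally convex, and $A\setminus B$ and $B\setminus A$ have disjoint closures. Let $\alpha_k$, $\beta_k$, and $C'\subset U$ be given by Theorem~\ref{split}, and put $g_k=\beta_k\circ G_k|M$. For large $k$ these maps are real-analytic, and they converge to $f$ in $C^\infty$. So they are eventually totally real embeddings. Moreover,
\begin{equation}\label{match}
g_k=\alpha_k\circ f\quad\text{on }M\cap f^{-1}(C').
\end{equation}

\smallskip
\emph{Step 4. The hull.}
Choose compact, polynomially convex neighborhoods $L\subset\Int L'$ of $\Gamma$ with $L'\subset\Int A'$ and $f(M)\cap L\subset C'$. For large $k$, both $\alpha_k$ and $\alpha_k^{-1}$ are holomorphic near $L'$, and $\alpha_k(L)\subset L'$. By the Oka--Weil theorem, both are uniform limits of polynomial maps on $L'$. Consequently
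\begin{equation}\label{commute}
\h{\alpha_k(E)}=\alpha_k(\h E)\quad\text{for every compact }E\subset L,
\end{equation}
and composition with $\alpha_k$ is an isomorphism of $P(\alpha_k(\Gamma))$ onto $P(\Gamma)$.

Let $W\subset\Int L$ be a compact neighborhood of $\Gamma$. Fix a large $k$, and write $g=g_k$ and $\alpha=\alpha_k$. By \eqref{smooth}, upper semicontinuity, and Lemma~\ref{stable}, we have $\h{g(M)}\setminus g(M)\subset W$. Put $E=f(M)\cap L$, so that $\h E=E\cup\Gamma$. Since $g$ is close to $f$, \eqref{match} gives
$$g(M)\cap W\subset\alpha(E)\subset g(M).$$
By \eqref{attach} and \eqref{commute}, it follows that
$$\h{g(M)}=g(M)\cup\h{\alpha(E)}=g(M)\cup\alpha(\Gamma).$$

Let $\Sigma=g(M_0)$. It contains $g(X_0)=\alpha(X)$, whose hull is $\alpha(\Gamma)$. By Corollary~\ref{transfer}, the set $\Sigma\cup\alpha(\Gamma)$ is polynomially convex. Hence
$$\h\Sigma=\Sigma\cup\alpha(\Gamma).$$
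This hull is nontrivial for large $k$, because $\Gamma\not\subset f(M)$. By Theorem~\ref{torus}(iv) and Corollary~\ref{transfer}, $P(\Sigma)$ has no nontrivial Gleason parts and no nonzero bounded point derivations. Hence $\h\Sigma$ contains no analytic discs.

Finally, let $Q$ be a polynomial with no zeros on $\Sigma$. Then $Q\circ g$ has a continuous logarithm on the ball $\Delta$, so $Q\circ\alpha$ has one on $X$. By Theorem~\ref{torus}(iii), $Q$ has no zeros on $\alpha(\Gamma)$. Thus $\h\Sigma=h_r(\Sigma)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{main3}]
The conditions are sufficient by Theorem~\ref{main2}. Conversely, a totally real embedding is a totally real immersion, and it requires $m\leq N$. Finite sets are polynomially convex. For $m=1$, a nontrivial hull contains a one-dimensional variety \cite{Wermer58, Stol66}. For $m=N$, Alexander \cite{Alex96} proved that the hull of a closed totally real submanifold always contains an analytic disc.
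\end{proof}

\section{Weaker analytic structure and open questions}\label{questions}

Izzo \cite[Section~6]{Izzo} discusses two further weak forms of analytic structure: the generalized argument principle, and the failure of the invertible elements to be dense in $P(X)$. Our construction eliminates neither. The set $X$ of Theorem~\ref{torus} satisfies the generalized argument principle by part (iii). It is rationally convex but not polynomially convex, so the invertible elements are not dense in $P(X)$.

\begin{question}
Is there a compact real-analytic manifold $\Sigma\subset\C^N$ with nontrivial polynomial hull such that the invertible elements are dense in $P(\Sigma)$?
\end{question}

The function $F$ is a limit of Laurent polynomials, and the construction gives no bound on the orders of their poles. So it does not settle the algebraic case.

\begin{question}
Must a nontrivial polynomial hull of a compact real-algebraic manifold contain an analytic disc? In particular, is this so for the graph of a Laurent polynomial over $\T^2$?
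\end{question}

Corollary~\ref{main3} excludes closed totally real surfaces in $\C^2$. It does not cover surfaces with boundary or with complex tangents.

\begin{question}
Can a compact real-analytic surface in $\C^2$ have a nontrivial polynomial hull that contains no analytic discs?
\end{question}

\begin{thebibliography}{99}

\bibitem{AY} J. Agler and N. J. Young, \emph{The hyperbolic geometry of the symmetrized bidisc}, J. Geom. Anal. \textbf{14} (2004), 375--403.

\bibitem{Alex96} H. Alexander, \emph{Gromov's method and Bennequin's problem}, Invent. Math. \textbf{125} (1996), 135--148.

\bibitem{Alex98} H. Alexander, \emph{Hulls of subsets of the torus in $\C^2$}, Ann. Inst. Fourier (Grenoble) \textbf{48} (1998), 785--795.

\bibitem{AW} L. Arosio and E. F. Wold, \emph{Totally real embeddings with prescribed polynomial hulls}, Indiana Univ. Math. J. \textbf{68} (2019); arXiv:1702.01002.

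\bibitem{Basener} R. F. Basener, \emph{On rationally convex hulls}, Trans. Amer. Math. Soc. \textbf{182} (1973), 353--381.

\bibitem{Cole} B. J. Cole, \emph{One-point parts and the peak point conjecture}, Ph.D. dissertation, Yale University, 1968.

\bibitem{CGI} B. J. Cole, S. N. Ghosh, and A. J. Izzo, \emph{A hull with no nontrivial Gleason parts}, Indiana Univ. Math. J. \textbf{67} (2018), 739--752.

\bibitem{EM} Y. Eliashberg and N. Mishachev, \emph{Introduction to the $h$-Principle}, Grad. Stud. Math. 48, Amer. Math. Soc., Providence, 2002.

\bibitem{Forst} F. Forstneri\v c, \emph{Noncritical holomorphic functions on Stein manifolds}, Acta Math. \textbf{191} (2003), 143--189.

\bibitem{Gamelin} T. W. Gamelin, \emph{Uniform Algebras}, 2nd ed., Chelsea, New York, 1984.

\bibitem{Gromov} M. Gromov, \emph{Partial Differential Relations}, Springer, Berlin, 1986.

\bibitem{Gupta} P. Gupta, \emph{A real-analytic nonpolynomially convex isotropic torus with no attached discs}, Canad. Math. Bull. \textbf{61} (2018); arXiv:1610.09356.

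\bibitem{HJL} P. T. Ho, H. Jacobowitz, and P. Landweber, \emph{Optimality for totally real immersions and independent mappings of manifolds into $\C^N$}, New York J. Math. \textbf{18} (2012), 463--477.

\bibitem{Izzo} A. J. Izzo, \emph{No topological condition implies equality of polynomial and rational hulls}, Proc. Amer. Math. Soc. \textbf{147} (2019); arXiv:1806.06160.

\bibitem{IzzoRA} A. J. Izzo, \emph{Analytic discs and uniform algebras generated by real-analytic functions}, Proc. Amer. Math. Soc. \textbf{147} (2019).

\bibitem{ISW} A. J. Izzo, H. Samuelsson Kalm, and E. F. Wold, \emph{Presence or absence of analytic structure in maximal ideal spaces}, Math. Ann. \textbf{366} (2016), 459--478.

\bibitem{IzzoS} A. J. Izzo and E. L. Stout, \emph{Hulls of surfaces}, Indiana Univ. Math. J. \textbf{67} (2018); arXiv:1505.03939.

\bibitem{LW} E. L\o w and E. F. Wold, \emph{Polynomial convexity and totally real manifolds}, Complex Var. Elliptic Equ. \textbf{54} (2009), 265--281.

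\bibitem{OPW} A. G. O'Farrell, K. J. Preskenis, and D. Walsh, \emph{Holomorphic approximation in Lipschitz norms}, Contemp. Math. \textbf{32} (1984), 187--194.

\bibitem{Rossi} H. Rossi, \emph{The local maximum modulus principle}, Ann. of Math. (2) \textbf{72} (1960), 1--11.

\bibitem{Stol63} G. Stolzenberg, \emph{A hull with no analytic structure}, J. Math. Mech. \textbf{12} (1963), 103--111.

\bibitem{StolActa} G. Stolzenberg, \emph{Polynomially and rationally convex sets}, Acta Math. \textbf{109} (1963), 259--289.

\bibitem{Stol66} G. Stolzenberg, \emph{Uniform approximation on smooth curves}, Acta Math. \textbf{115} (1966), 185--198.

\bibitem{Stout06} E. L. Stout, \emph{Holomorphic approximation on compact, holomorphically convex, real-analytic varieties}, Proc. Amer. Math. Soc. \textbf{134} (2006).

\bibitem{StoutBook} E. L. Stout, \emph{Polynomial Convexity}, Progr. Math. 261, Birkh\"auser, Boston, 2007.

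\bibitem{Wermer53} J. Wermer, \emph{On algebras of continuous functions}, Proc. Amer. Math. Soc. \textbf{4} (1953), 866--869.

\bibitem{Wermer58} J. Wermer, \emph{The hull of a curve in $\C^n$}, Ann. of Math. (2) \textbf{68} (1958), 550--561.

\bibitem{Wermer82} J. Wermer, \emph{Polynomially convex hulls and analyticity}, Ark. Mat. \textbf{20} (1982), 129--135.

\end{thebibliography}

\end{document}
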